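\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\qQ}{\mathrm{q}_{\mathbb Q}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{set}[thm]{Setting}
\numberwithin{equation}{section}

\title[Fano indices and isolated singularities]{A Fano variety with isolated singularities can have doubly exponential Fano index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every sufficiently large dimension we construct a weighted projective space with isolated canonical singularities whose Fano index exceeds half of the upper bound proposed by Chengxi Wang for all canonical Fano varieties. Among weighted projective spaces this is optimal up to a factor of $2$. We prove analogous results for isolated terminal singularities, for anti-canonical degrees, and for singular loci of bounded dimension. The proof combines a perturbation of Sylvester's sequence, an incidence problem in finite planes, and a sieve.
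\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Fano variety with canonical singularities. Its \emph{$\mathbb Q$-Fano index} $\qQ(X)$ is the largest integer $q$ such that $-K_X\sim_{\mathbb Q}qA$ for an integral Weil divisor $A$. Define Sylvester's sequence by $s_0=2$ and $s_{i+1}=s_i^2-s_i+1$, and put
\[
W_n=(s_{n-1}-1)(2s_{n-1}-3).
\]
Thus $W_2=6$, $W_3=66$, $W_4=3486$, and $W_n$ grows doubly exponentially. Wang \cite{Wang} found a canonical weighted projective $n$-space of index $W_n$ and conjectured that no canonical Fano $n$-fold has larger index. Jiang and Liu \cite{JL} proved this for $n=3$. Liu \cite{Liu} proved it in all dimensions for $\mathbb Q$-factorial toric varieties of Picard number $1$.

Wang's examples are singular in codimension $2$, and curves of singularities are the main object of study in \cite{JL}. On the other hand, a smooth Fano $n$-fold has index at most $n+1$. One may therefore ask whether an index as large as $W_n$ requires a large singular locus. We show that, up to a constant factor, finitely many singular points are enough.

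\begin{thm}\label{main}
For every sufficiently large $n$, there exist weighted projective spaces $X$ and $X'$ of dimension $n$ with isolated singularities such that
\begin{enumerate}
\item $X$ is canonical and $\qQ(X)>\frac12W_n$;
\item $X'$ is terminal and $\qQ(X')>\frac1{200}W_n$.
\end{enumerate}
\end{thm}

Together with \cite{Liu}, this determines the largest index of a canonical weighted projective space with isolated singularities up to a factor of $2$. The loss decays doubly exponentially with the dimension allowed for the singular locus.

\begin{thm}\label{main.d}
Fix $d\geq1$. For every sufficiently large $n$, there exists a canonical weighted projective space $X$ of dimension $n$ with
\[
\dim\Sing(X)\leq d\quad\text{and}\quad \qQ(X)>\Big(1-\frac3{s_{d+1}}\Big)W_n.
\]
\end{thm}

The same phenomenon occurs for degrees. For $n\geq4$, the largest degree of a canonical toric Fano $n$-fold is $2(s_{n-1}-1)^2$ by Balletti--Kasprzyk--Nill \cite{BKN}.

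\begin{thm}\label{main.deg}
For every sufficiently large $n$, there exist weighted projective spaces $X$ and $X'$ of dimension $n$ with isolated singularities such that
\begin{enumerate}
\item $X$ is canonical and $(-K_X)^n>\frac45(s_{n-1}-1)^2$;
\item $X'$ is terminal and $(-K_{X'})^n>\frac19(s_{n-1}-1)^2$.
\end{enumerate}
\end{thm}

These are existence theorems. The harder problem left by \cite{JL}, a sharp upper bound for arbitrary canonical Fano varieties of dimension at least $4$, is not solved here.

\begin{ex}\label{ex.intro}
The following spaces have isolated canonical singularities (see Example~\ref{ex.data}).
\begin{enumerate}
\item $\mathbb P(3,5,11,19)$, of index $38$. It comes from Kasprzyk's classification \cite{Kas} and is one of the motivating examples of \cite{JL}.
\item $\mathbb P(25,29,241,561,856)$, of index $1712$.
\item $\mathbb P(1157,1459,78731,484007,1129249,1694603)$, of index $3389206$. Here $W_5=6521466$.
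\end{enumerate}
\end{ex}

\subsection{Difficulties and strategy}

A well-formed weighted projective space has isolated singularities exactly when its weights are pairwise coprime. In Wang's example of index $q$, all weights but two small ones $u,v$ have the form $q/s_i$. These divisibility relations are the reason why the singularities are canonical, but they also produce enormous common factors.

We replace $q/s_i$ by $(q-e_iu-f_iv)/s_i$, where $P_i=(e_i,f_i)$ are small lattice points. With the right choice of $q$, these numbers are automatically integers and the singularities remain canonical (\S\,\ref{sec.family}). Modifying the monomials $x_i^{s_i}$ by variables of small weight is an idea familiar from the examples of Esser--Totaro--Wang \cite{ETW} and Wang \cite{Wang}.

The points $P_i$ determine a further point $Q$. A prime $p$ can be kept from dividing two weights if a suitable line through $Q$ in $\mathbb F_p^2$ contains at most one of the $P_i$. This is restrictive when $p$ is small compared with $n$, and $Q$ moves whenever one of the $P_i$ does. In \S\,\ref{sec.points} we choose the points so that the condition holds for all primes.

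The primes that remain to be avoided divide a doubly exponential integer. Their product may be far larger than the range available for $u$ and $v$, so the Chinese remainder theorem does not suffice. In \S\,\ref{sec.sieve} we use Brun's pure sieve instead.

\section{Preliminaries}

We work over $\mathbb C$.

\subsection{Sylvester's sequence}

Throughout the paper,
\[
k=n-1,\qquad y=s_k-1=s_0s_1\cdots s_{k-1}.
\]
Then $W_n=y(2y-1)<2y^2$. The numbers $s_i$ are pairwise coprime, and induction gives $2^{2^{k-1}}\leq y\leq2^{2^k}$ and
\begin{equation}\label{eq.syl}
\sum_{i=0}^{k-1}\frac1{s_i}+\frac1y=1.
\end{equation}
Multiplying \eqref{eq.syl} by $y$, we get
\begin{equation}\label{eq.cong}
y/s_i\equiv-1\bmod s_i\qquad(0\leq i<k).
\end{equation}
Modulo $5$ the sequence alternates between $2$ and $3$, so $5\nmid y$.

\subsection{Weighted projective spaces}\label{sec.wps}

Let $a=(a_0,\dots,a_n)$ be a vector of positive integers, any $n$ of which have greatest common divisor $1$. Put $X=\mathbb P(a)$ and $q=\sum a_i$. The following facts are standard (see \cite{IF}). The group $\Cl(X)$ is freely generated by $\mathcal O_X(1)$, and
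\[
\qQ(X)=q,\qquad(-K_X)^n=\frac{q^n}{a_0\cdots a_n}.
\]
For $d\geq0$, we have $\dim\Sing(X)\leq d$ if every prime divides at most $d+1$ of the weights.

The variety $X$ is toric, with fan spanned by the faces of a simplex $\Delta$. The vertices of $\Delta$ are the images of the standard basis in $\mathbb Z^{n+1}/\mathbb Za$. Then $X$ is canonical if and only if the origin is the only interior lattice point of $\Delta$. It is terminal if and only if the origin and the vertices are the only lattice points of $\Delta$ (see \cite{Kas}). In barycentric coordinates, the lattice points of $\Delta$ form the set
\[
\Theta=\Big\{\theta\in\mathbb Z^{n+1}+\mathbb Ra\ \Big|\ \theta_i\geq0\text{ for all }i,\ \sum\theta_i=1\Big\},
\]
and the origin is $a/q$.

Part (1) of the next lemma is the known interior point property of weight systems (cf. \cite{Ska}). We include the short proof.

\begin{lem}\label{lem.IP}
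Let $\mathcal M\subset\mathbb Z_{\geq0}^{n+1}$ be a finite set which spans $\mathbb R^{n+1}$ and satisfies $\mu\cdot a=q$ for all $\mu\in\mathcal M$. Suppose that $\mathbf1=(1,\dots,1)$ is a convex combination of the elements of $\mathcal M$ with all coefficients positive. Then
\begin{enumerate}
\item $X$ is canonical;
\item if moreover every $a_i$ is coprime to $q$, then $X$ is terminal.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta=z+\tau a\in\Theta$ with $z\in\mathbb Z^{n+1}$ and $\tau\in\mathbb R$.

(1) Assume that all $\theta_i$ are positive. For $\mu\in\mathcal M$ we have $(\mu-\mathbf1)\cdot a=0$, so $\mu\cdot\theta=1+(\mu-\mathbf1)\cdot z$ is an integer, and it is positive. A convex combination of these integers with positive coefficients equals $\mathbf1\cdot\theta=1$. Hence $\mu\cdot\theta=1=\mu\cdot(a/q)$ for all $\mu\in\mathcal M$, and therefore $\theta=a/q$.

(2) Assume that $\theta_i=0$ for some $i$. Then $\tau a_i\in\mathbb Z$. Summing the coordinates of $\theta$ gives $\tau q\in\mathbb Z$. Thus $\tau\in\mathbb Z$, so $\theta$ is integral and is a vertex of $\Delta$.
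\end{proof}

\section{A family of canonical weighted projective spaces}\label{sec.family}

\begin{set}\label{set.points}
Let $P_i=(e_i,f_i)\in\mathbb Z_{\geq0}^2$ for $0\leq i<k$. Define $Q=(U,V)\in\mathbb Z^2$ by
\[
U=y\Big(1-\sum_{i=0}^{k-1}\frac{e_i}{s_i}\Big),\qquad
V=y\Big(1-\sum_{i=0}^{k-1}\frac{f_i}{s_i}\Big).
\]
By \eqref{eq.cong},
\begin{equation}\label{eq.QP}
Q\equiv P_i\bmod s_i\qquad(0\leq i<k).
\end{equation}
\end{set}

\begin{prop}\label{prop.family}
Keep Setting~\ref{set.points}, and assume that $U>e_i$ and $V>f_i$ for all $i$. Let $u,v$ be integers with $1\leq u\leq V$ and $1\leq v\leq U$. Put
\[
q=Uu+Vv,\qquad a_i=\frac{q-e_iu-f_iv}{s_i}\quad(0\leq i<k).
\]
Then the $a_i$ are positive integers and $a_0+\dots+a_{k-1}+u+v=q$.

If $u,v,a_{k-1}$ are pairwise coprime, then $X=\mathbb P(a_0,\dots,a_{k-1},u,v)$ is a canonical Fano $n$-fold with
\[
\qQ(X)=q,\qquad(-K_X)^n\geq y\Big(\frac Uv+\frac Vu\Big).
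\]
If in addition all weights are coprime to $q$, then $X$ is terminal.
\end{prop}

\begin{proof}
The numerator of $a_i$ equals $(U-e_i)u+(V-f_i)v$. It is positive, and it is divisible by $s_i$ by \eqref{eq.QP}. By \eqref{eq.syl},
\[
\sum_{i=0}^{k-1}a_i=q\Big(1-\frac1y\Big)-u\Big(1-\frac Uy\Big)-v\Big(1-\frac Vy\Big)=q-u-v.
\]

If three weights are pairwise coprime, then any $n$ weights have greatest common divisor $1$, so \S\,\ref{sec.wps} applies. Denote the standard basis of $\mathbb Z^{n+1}$ by $\epsilon_0,\dots,\epsilon_{k-1},\epsilon_u,\epsilon_v$, and consider
\[
\mu_i=s_i\epsilon_i+e_i\epsilon_u+f_i\epsilon_v\quad(0\leq i<k),\qquad
\mu_\pm=(U\pm v)\epsilon_u+(V\mp u)\epsilon_v.
\]
These vectors have non-negative entries and weighted degree $q$. They are linearly independent, since the $2\times2$ determinant formed by $\mu_+$ and $\mu_-$ is $-2q$. By the definition of $U$ and $V$,
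\[
\mathbf1=\sum_{i=0}^{k-1}\frac1{s_i}\mu_i+\frac1{2y}\mu_++\frac1{2y}\mu_-,
\]
and the coefficients add up to $1$ by \eqref{eq.syl}. Lemma~\ref{lem.IP} gives the assertions on singularities. Finally, $a_i\leq q/s_i$, so
\[
(-K_X)^n\geq\frac{q^{k+1}}{uv\cdot q^k/y}=\frac{qy}{uv}=y\Big(\frac Uv+\frac Vu\Big).\qedhere
\]
\end{proof}

\begin{ex}\label{ex.data}
If all $P_i$ are zero and $(u,v)=(y,y-1)$, we recover Wang's example. The spaces in Example~\ref{ex.intro} come from the first $k$ of the points $(0,0)$, $(1,0)$, $(0,1)$, $(1,2)$ and the following data:
\[
\begin{array}{c|c|c}
n&(U,V)&(u,v)\\\hline
3&(4,6)&(5,3)\\
4&(28,36)&(29,25)\\
5&(1162,1464)&(1459,1157)
\end{array}
\]
In each case one checks directly that the weights are pairwise coprime.
\end{ex}

\section{Configurations of points modulo all primes}\label{sec.points}

We treat all cases together by means of an integer $d\geq-1$. The value $d=-1$ will give the terminal examples.

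\begin{set}\label{set.d}
Fix $d\geq-1$ and let $n$ be sufficiently large in terms of $d$. In Setting~\ref{set.points}, we require that $P_i=(0,0)$ for $0\leq i\leq d$. Put $m=k-1-d$ and
\[
R_0=(0,0),\qquad R_j=P_{d+j}\quad(1\leq j\leq m).
\]
For a prime $p$, a line $\lambda e+\lambda'f=\nu$ in the plane $\mathbb F_p^2$ with coordinates $(e,f)$ is called \emph{oblique} if $\lambda\lambda'\neq0$. Each point lies on exactly $p-1$ oblique lines.
\end{set}

\begin{prop}\label{prop.points}
Keep Setting~\ref{set.d}. The points $R_1,\dots,R_m$ can be chosen so that the following assertions hold.
\begin{enumerate}
\item For every prime $p$, there is an oblique line $\ell_p\subset\mathbb F_p^2$ which contains $Q$ and contains $R_j$ for at most one index $0\leq j\leq m$.
\item For $i\neq j$, the points $Q,R_i,R_j$ are not collinear in $\mathbb R^2$.
\item $U$ and $V$ are larger than all coordinates of all the $R_j$, and
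\[
\begin{cases}
U>0.046\,y\ \text{ and }\ V>0.116\,y&\text{if }d=-1;\\
U>0.64\,y\ \text{ and }\ V>0.8\,y&\text{if }d=0;\\
UV>\big(1-\frac{25}{9s_{d+1}}\big)y^2&\text{if }d\geq1.
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
A prime $p\mid y$ divides $s_i$ for exactly one $i<k$. Put $j(p)=\max\{i-d,0\}$, so that $R_{j(p)}=P_i$. By \eqref{eq.QP},
\begin{equation}\label{eq.QR}
Q\equiv R_{j(p)}\bmod p\qquad\text{whenever }p\mid y,
\end{equation}
for any choice of the points. We say that an oblique line $\ell_p$ is \emph{adapted} to $R_0,\dots,R_t$ if, for $0\leq j\leq t$,
\[
R_j\in\ell_p\iff p\mid y\text{ and }j=j(p).
\]

\medskip
{\bf Step 1}. We choose the first points $R_1,\dots,R_h$, and a line $\ell_p$ for each prime $p\leq h+1$, as follows:
{\small
\[
\begin{array}{c|c|l|c|c|c}
d&h&R_1,\dots,R_h&\ell_2&\ell_3&\ell_5\\\hline
-1&5&(1,0),(0,2),(3,1),(1,3),(0,4)&e+f=1&e+f=2&e+f=3\\
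0&4&(1,0),(0,1),(1,2),(0,3)&e+f=0&e-f=1&e+f=2\\
\geq1&1&(1,0)&e+f=0&&
\end{array}
\]}%
These lines are adapted to $R_0,\dots,R_h$, because $s_0=2$, $s_1=3$, and $5\nmid y$.

For $t>h$, the second coordinate of $R_t$ will be $t$. So for $t\geq h$, the second coordinates of $R_1,\dots,R_t$ are distinct integers in $[0,t]$. Since $R_0=(0,0)$ and $R_1=(1,0)$, we get
\begin{equation}\label{eq.distinct}
R_0,\dots,R_t\text{ are distinct modulo every prime }p>t\qquad(t\geq h).
\end{equation}

\medskip
{\bf Step 2}. We choose the remaining points by induction. Let $h<t\leq m$, and suppose that we have $R_0,\dots,R_{t-1}$ together with adapted lines $\ell_p$ for all primes $p\leq t$.

If $p=t+1$ is prime, we first find a line $\ell_p$ adapted to these $p-1$ points, which are distinct modulo $p$ by \eqref{eq.distinct}. If $p\mid y$ and $j(p)<t$, then one of the $p-1$ oblique lines through $R_{j(p)}$ misses the other $p-2$ points, and we take this line. Otherwise we take one of the $p$ lines $e+f=\nu$ which misses all $p-1$ points.

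Now we choose $R_t=(e,t)$. For each prime $p\leq t+1$, exactly one residue of $e$ modulo $p$ puts $R_t$ on $\ell_p$. Hence we can prescribe $e$ modulo $p$ so that $\ell_p$ is adapted to $R_0,\dots,R_t$.

We make one exception. If $t=m$ and $p\nmid y$, we prescribe $e$ modulo $p$ so that $Q\in\ell_p$ instead. This is possible because $\ell_p$ is oblique, $V$ does not depend on $e$, and the coefficient $-y/s_{k-1}$ of $e$ in $U$ is invertible modulo $p$.

By the Chinese remainder theorem, all prescriptions are met by some $e$ with $0\leq e<\prod_{p\leq t+1}p$. When $t=m$, we add $\prod_{p\leq m+1}p$ to $e$ if necessary, so that
\begin{equation}\label{eq.noncol}
R_{m-2},R_{m-1},R_m\text{ are not collinear in }\mathbb R^2.
\end{equation}
As $m\geq3$, both coordinates of $R_t$ are less than $(t+1)!$ for every $t$.

\medskip
{\bf Step 3}. We prove (1). Let $p\leq m+1$. If $p\mid y$, then $\ell_p$ is adapted to $R_0,\dots,R_m$ and contains $Q$ by \eqref{eq.QR}. If $p\nmid y$, then $\ell_p$ contains $Q$ by construction and misses $R_0,\dots,R_{m-1}$.

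Let $p>m+1$. The $m+1$ points $R_j$ are distinct modulo $p$, and there are at least $m+1$ oblique lines through $Q$. If $Q$ coincides modulo $p$ with one of the points, then one of these lines misses the other $m$ points. Otherwise each $R_j$ lies on at most one of these lines, so some line contains at most one point.

\medskip
{\bf Step 4}. We prove (2). Suppose that $\det(R_j-R_i,Q-R_i)=0$ with $i\neq j$. Let $t\in\{m-2,m-1,m\}$. By \eqref{eq.QP}, the integer $\det(R_j-R_i,R_t-R_i)$ is divisible by $s_{d+t}\geq s_{k-3}$. Its absolute value is at most $2((m+1)!)^2$, which is less than $s_{k-3}$ for large $n$. So it vanishes. Thus $R_{m-2},R_{m-1},R_m$ all lie on the line through $R_i$ and $R_j$, contradicting \eqref{eq.noncol}.

\medskip
{\bf Step 5}. We prove (3). Recall that $s_0,\dots,s_5$ are $2,3,7,43,1807,3263443$. In particular,
\[
\sum_{i\geq5}\frac{(i+2)!}{s_i}<0.002.
\]
If $d\in\{-1,0\}$, then $e_i,f_i<(i+2)!$ for $i\geq5$. Hence for $d=-1$,
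\begin{align*}
U/y&>1-\tfrac12-\tfrac37-\tfrac1{43}-0.002>0.046,\\
V/y&>1-\tfrac23-\tfrac17-\tfrac3{43}-\tfrac4{1807}-0.002>0.116,
\end{align*}
and for $d=0$,
\begin{align*}
U/y&>1-\tfrac13-\tfrac1{43}-0.002>0.64,\\
V/y&>1-\tfrac17-\tfrac2{43}-\tfrac3{1807}-0.002>0.8.
\end{align*}
For $d\geq1$, put $\alpha=1-U/y\geq0$ and $\beta=1-V/y\geq0$. Then
\[
\alpha+\beta\leq\frac1{s_{d+1}}+\sum_{j\geq2}\frac{(j+1)!+j}{s_{d+j}}.
\]
The first term of the series is less than $\frac{8}{6s_{d+1}}$, since $s_{d+2}>6s_{d+1}$. Each later term is less than a quarter of the preceding one. Hence $\alpha+\beta<\frac{25}{9s_{d+1}}$, and $UV/y^2\geq1-\alpha-\beta$ gives the stated bound.

In all cases $U,V>y/25$, which exceeds $(m+1)!$ for large $n$.
\end{proof}

\section{Sieving for coprime weights}\label{sec.sieve}

We need Brun's pure sieve in a form which is uniform in the number of excluded residue classes, so we give the proof. Put
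\[
H=2^{37n^3}.
\]
Note that $H/y\to0$ as $n\to\infty$.

\begin{lem}\label{lem.sieve}
Let $n$ be sufficiently large and let $\mathcal P$ be a set of at most $4^n$ primes. For $p\in\mathcal P$, let $\Omega_p\subsetneq\mathbb F_p$ be a subset with at most $n+2$ elements. Then among any $H$ consecutive integers there is one whose residue modulo $p$ lies outside $\Omega_p$ for every $p\in\mathcal P$.
\end{lem}

\begin{proof}
Put $\kappa=n+2$ and write $\mathcal P=\{p_1<\dots<p_N\}$, so that $p_i\geq i+1$. Let $x_i=|\Omega_{p_i}|/p_i$. We have $1-x_i\geq1/(\kappa+1)$ for all $i$, and $1-x_i\geq(i-\kappa)/i$ for $i>\kappa$. Therefore, for large $n$,
\[
\prod_{i}(1-x_i)\geq\big((\kappa+1)4^n\big)^{-\kappa}\geq2^{-3n^2},\qquad
\sum_ix_i\leq\kappa\log(4^n+1)\leq2n^2.
\]
Let $E_t$ be the $t$-th elementary symmetric function of the $x_i$, and let $T=12n^2$. Then $E_T\leq(2n^2)^T/T!\leq2^{-T}$. As $T$ is even, Bonferroni's inequality gives
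\[
\sum_{t<T}(-1)^tE_t\geq\prod_i(1-x_i)-E_T\geq2^{-3n^2-1}.
\]

Let $I\subset\{1,\dots,N\}$. By the Chinese remainder theorem, the number of our $H$ integers which lie in $\Omega_{p_i}$ for all $i\in I$ differs from $H\prod_{i\in I}x_i$ by at most $\kappa^{|I|}$. We apply Bonferroni's inequality again, now truncated at the odd level $T-1$. The number of integers avoiding every $\Omega_p$ is at least
\[
H\sum_{t<T}(-1)^tE_t-\sum_{t<T}(4^n\kappa)^t\geq2^{37n^3-3n^2-1}-2^{36n^3}>0.\qedhere
\]
\end{proof}

Fix points as in Proposition~\ref{prop.points}, and consider the $m+3\leq n+2$ linear forms
\begin{equation}\label{eq.forms}
u,\qquad v,\qquad M_j(u,v)=(Q-R_j)\cdot(u,v)\quad(0\leq j\leq m).
\end{equation}
No two of them are proportional, by Proposition~\ref{prop.points}(2)(3). Let $D\neq0$ be the product of the determinants of all unordered pairs of these forms. All coefficients lie in $[0,y]$, so each determinant has absolute value at most $y^2\leq2^{2^n}$. Hence, for large $n$,
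\begin{equation}\label{eq.D}
\#\{p\text{ prime}\mid p\text{ divides }D\}\leq(n+2)^22^n<4^n.
\end{equation}

\begin{prop}\label{prop.coprime}
Let $u$ be either $1$ or a prime not dividing $D$. Then among any $H$ consecutive integers there is an integer $v$ such that the values of the forms \eqref{eq.forms} at $(u,v)$ are pairwise coprime.
\end{prop}

\begin{proof}
For a prime $p\mid D$, let $\Omega_p$ be the set of $v\in\mathbb F_p$ for which at least two of the forms vanish at $(u,v)$ modulo $p$. Since $u$ is invertible modulo $p$, the oblique line $\ell_p$ of Proposition~\ref{prop.points}(1) has an equation
\[
u(U-e)+v_0(V-f)=0\qquad\text{with }v_0\in\mathbb F_p^\times.
\]
Now $M_j(u,v_0)=0$ in $\mathbb F_p$ if and only if $R_j\in\ell_p$. So at most one form vanishes at $(u,v_0)$, that is, $v_0\notin\Omega_p$.

In particular, at most one of the forms is zero modulo $p$ as a polynomial in $v$. Each of the others has at most one root, and every element of $\Omega_p$ is such a root. Hence $|\Omega_p|\leq n+2$.

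If $u$ is prime, we also put $\Omega_u=\{0\}$. By \eqref{eq.D} and Lemma~\ref{lem.sieve}, one of the given integers $v$ avoids all these sets. Then $\gcd(u,v)=1$. So a prime $p$ dividing the values of two forms divides their determinant, and hence divides $D$. This is excluded by $v\notin\Omega_p$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main}, \ref{main.d}, and \ref{main.deg}]
Take $d=0$ for the canonical statements of Theorems~\ref{main} and \ref{main.deg}, take $d=-1$ for the terminal statements, and take the given $d$ for Theorem~\ref{main.d}. Choose the points by Proposition~\ref{prop.points}.

Let $u\leq V$ be $1$ or a prime not dividing $D$. For large $n$ we have $H<U$. By Proposition~\ref{prop.coprime}, there is an integer $v$ with $U-H<v\leq U$ such that $u,v,M_0,\dots,M_m$ are pairwise coprime. In the notation of Proposition~\ref{prop.family},
\[
M_0=q,\qquad s_ia_i=M_0\quad(0\leq i\leq d),\qquad s_{d+j}a_{d+j}=M_j\quad(1\leq j\leq m).
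\]
In particular $u,v,a_{k-1}$ are pairwise coprime, so $X=\mathbb P(a_0,\dots,a_{k-1},u,v)$ is a canonical Fano $n$-fold of index $q$.

Two weights can have a common prime factor only if both belong to $a_0,\dots,a_d$. Thus $\dim\Sing(X)\leq\max\{d,0\}$. If $d=-1$, then all weights are also coprime to $q=M_0$, so $X$ is terminal.

It remains to choose $u$. First take $u=1$. Then $(-K_X)^n>yV$ by Proposition~\ref{prop.family}. By Proposition~\ref{prop.points}(3), this exceeds $\frac45y^2$ if $d=0$, and it exceeds $0.116\,y^2>\frac19y^2$ if $d=-1$. This proves Theorem~\ref{main.deg}.

Next fix a small $\delta>0$ independent of $n$. Recall that $V>y/25\geq2^{2^{n-2}}/25$. By the prime number theorem, the interval $[(1-\delta)V,V]$ contains more than $4^n$ primes for large $n$. By \eqref{eq.D}, one of them does not divide $D$, and we take it as $u$. For large $n$ we also have $v>U-H\geq(1-\delta)U$. Hence
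\[
\qQ(X)=Uu+Vv\geq2(1-\delta)UV>(1-\delta)\frac{UV}{y^2}\,W_n.
\]
By Proposition~\ref{prop.points}(3),
\[
\frac{UV}{y^2}>
\begin{cases}
0.0053>\frac1{200}&\text{if }d=-1;\\[2pt]
0.512>\frac12&\text{if }d=0;\\[2pt]
1-\frac{25}{9s_{d+1}}>1-\frac3{s_{d+1}}&\text{if }d\geq1.
\end{cases}
\]
Choosing $\delta$ small enough in terms of $d$ proves Theorems~\ref{main} and \ref{main.d}.
\end{proof}

\begin{thebibliography}{ETW}

\bibitem[BKN]{BKN} G.~Balletti, A.~M.~Kasprzyk, and B.~Nill, \emph{On the maximum dual volume of a canonical Fano polytope}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[ETW]{ETW} L.~Esser, B.~Totaro, and C.~Wang, \emph{Calabi--Yau varieties of large index}, preprint (2022).

\bibitem[IF]{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit birational geometry of $3$-folds, London Math. Soc. Lecture Note Ser. \textbf{281}, 2000, 101--173.

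\bibitem[JL]{JL} C.~Jiang and H.~Liu, \emph{A canonical Fano threefold has Fano index $\leq66$}, arXiv preprint (2025).

\bibitem[Kas]{Kas} A.~M.~Kasprzyk, \emph{Canonical toric Fano threefolds}, Canad. J. Math. \textbf{62} (2010), 1293--1309.

\bibitem[Liu]{Liu} H.~Liu, \emph{On Fano indices of weighted projective spaces}, arXiv:2608.03434.

\bibitem[Ska]{Ska} H.~Skarke, \emph{Weight systems for toric Calabi--Yau varieties and reflexivity of Newton polyhedra}, Modern Phys. Lett. A \textbf{11} (1996), 1637--1652.

\bibitem[Wan]{Wang} C.~Wang, \emph{Fano varieties with conjecturally largest Fano index}, preprint (2023).

\end{thebibliography}

\end{document}
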